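\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\sharpP}{\#\mathsf{P}}
\newcommand{\full}{\mathrm{full}}

\begin{document}

\title{The complexity of the cohomology of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a finite group and $p$ a prime. We determine the complexity of computing $\dim H^k(G;\FF_p)$ from $k$ and generators of a subgroup $G$ of a direct power of $P$. If the Sylow $p$-subgroups of $P$ are not abelian, the problem is $\PSPACE$-complete. If they are abelian, it is equivalent to $\sharpP$, unless $P$ has a normal $p$-complement, in which case it is solvable in polynomial time. In particular, computing the mod $2$ cohomology of a permutation group is $\PSPACE$-complete, even when every orbit has at most four points. We also prove that it is $\PSPACE$-complete to decide whether a homology group, or a product of classes of degree one, vanishes.
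\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a finite group given by generating permutations, and let $p$ be a prime. The order of $G$, membership in $G$ and a Sylow $p$-subgroup of $G$ can all be computed in polynomial time \cite{Seress,Kantor}. There is also much practical work on computing $H^k(G;\FF_p)$, see for instance \cite{Holt,Carlson,Ellis,GK}. However, the general methods for large $k$ construct a resolution over the group algebra, whose size can be exponential in the input.

The problem we consider is whether this cost is unavoidable, and which feature of the group causes it. Fix a finite group $P$ and a prime $p$. We write $\Coh(P,p)$ for the following task: given generators of a subgroup $G\le P^m$ and an integer $k$ in unary, compute $\dim H^k(G;\FF_p)$. Its complexity can be determined for every pair $(P,p)$.

\begin{theoremA}
Let $D$ be a Sylow $p$-subgroup of $P$.
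\begin{enumerate}
\item[(i)] If $D$ is abelian and has a normal complement, then $\Coh(P,p)$ is solvable in polynomial time.
\item[(ii)] If $D$ is abelian and has no normal complement, then $\Coh(P,p)$ is equivalent to $\sharpP$ under polynomial time Turing reductions.
\item[(iii)] If $D$ is not abelian, then $\Coh(P,p)$ is solvable in polynomial space, and deciding whether $\dim H^k(G;\FF_p)$ is odd is $\PSPACE$-complete. This holds even when $G$ is a $p$-group of class two.
\end{enumerate}
\end{theoremA}

Taking for $P$ the symmetric group $S_b$, one obtains the complexity for permutation groups whose orbits have at most $b$ points:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & \textbf{Polynomial time} & \textbf{Equivalent to $\sharpP$} & \textbf{$\PSPACE$-complete}\\ \hline
$p=2$ & $b\le 3$ & & $b\ge 4$\\
$p$ odd & $b<p$ & $p\le b<p^2$ & $b\ge p^2$\\ \hline
\end{tabular}
\end{center}
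The problem remains in polynomial space when the orbits are unbounded. The same construction settles three vanishing problems.

\begin{theoremB}
The following problems are $\PSPACE$-complete. In (a) and (b), we fix $p$ and a group $P$ whose Sylow $p$-subgroups are not abelian.
\begin{enumerate}
\item[(a)] Given $G\le P^m$ and commuting elements $g_1,\dots,g_k\in G$, decide whether the torus they define is zero in $H_k(G;\FF_p)$.
\item[(b)] Given $G\le P^m$ and homomorphisms $\mu_1,\dots,\mu_k\colon G\to\FF_p$, decide whether their cup product is zero.
\item[(c)] Given a solvable permutation group $G$, and a prime $p$ and an integer $k$ in unary, decide whether $H_k(G;\FF_p)=0$.
\end{enumerate}
\end{theoremB}

The degree $k$ is always part of the input. We prove no lower bound for a fixed degree.

\subsection*{Relationship with earlier work on the complexity of homology}

Hardness results are known for other succinctly described objects. Anick \cite{Anick} proved that computing rational homotopy groups is $\sharpP$-hard. The homology of the clique complex of a graph was shown to be $\mathsf{NP}$-hard by Adamaszek and Stacho \cite{AS}, $\mathsf{QMA}_1$-hard by Crichigno and Kohler \cite{CK}, and $\PSPACE$-complete by Rudolph \cite{Rudolph}. The work closest to ours is \cite{QSAT}. It determines the complexity of the basic cohomology of two-step nilpotent Lie algebras. It asks about their full Betti numbers, and about the situation over finite fields, where Baer's correspondence relates these algebras to $p$-groups. We work with the groups themselves, whose cohomology differs from that of the Lie algebras, and we include the prime $2$, where that correspondence is not available. We know of no earlier hardness result for the cohomology of finite groups with trivial coefficients.

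The proof encodes a computation in one summand of $H_k(G;\FF_p)$. The other summands are not understood, and we arrange for them to cancel in pairs. Three of the ingredients are borrowed. Encoding a machine by binomial relations and undirected reachability goes back to \cite{MM,LP}. The splitting in Lemma \ref{split} is a homological counterpart of the stable splitting of polyhedral products \cite{BBCG}. Cancelling terms by a symmetry is a standard device in modular counting, see for example \cite{FJ}.

Here is the plan.
\begin{itemize}
\item \S\ref{prelim} contains the polynomial space upper bound, a splitting of the homology of semidirect products, and our model of computation.
\item \S\ref{main} proves Theorem A. Lemma \ref{embed} realizes a machine inside a power of any non-abelian $p$-group, and Proposition \ref{live} relates its runs to homology. Theorems \ref{nonabelian} and \ref{abelian} treat the two kinds of Sylow subgroup.
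\item \S\ref{vanishing} proves Theorem B.
\item Appendix \ref{app} supplies two normal forms for polynomial space computations.
\end{itemize}

\section{Conventions and preliminaries}\label{prelim}

We use the following notation.
\begin{itemize}
\item Homology and cohomology have coefficients in $\FF_p$ unless others are shown. Tensor products are over $\FF_p$.
\item The Poincar\'e series of $G$ is $\Pi_G(t)=\sum_k\dim H_k(G)\,t^k=\sum_k \dim H^k(G)\,t^k$. For an abelian $p$-group with $d$ cyclic factors it equals $(1-t)^{-d}$.
\item Commuting elements $g_1,\dots,g_k$ define a homomorphism $\ZZ^k\to G$. Their \emph{torus} is the image of the fundamental class,
\[ \langle g_1,\dots,g_k\rangle=\sum_{\pi\in S_k}\operatorname{sgn}(\pi)\,[g_{\pi(1)}|\cdots|g_{\pi(k)}]\in H_k(G).\]
\item A subgroup of $P^m$ is a permutation group on $m|P|$ points, so orders and membership are computable in polynomial time \cite{Seress}. Homomorphisms are given by their values on generators.
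\item Completeness of decision problems refers to polynomial time many-one reductions.
\end{itemize}

\subsection{Ranks in polynomial space}

\begin{lemma}\label{upper}
Given a permutation group $G$, and $p$ and $k$ in unary, one can compute $\dim H_k(G)$ in polynomial space. The three problems of Theorem B lie in $\PSPACE$.
\end{lemma}

\begin{proof}
In degree $j$ the bar complex has basis $G^j$. For $j\le k+1$ this basis can be enumerated in polynomial space, and each entry of a boundary matrix is computable in polynomial time. The rank of an $N\times N$ matrix over any field is computed by uniform circuits of depth $O(\log^2N)$ \cite{Mulmuley}. Hence it is computable in space polynomial in $\log N$ and $\log p$, if entries are recomputed when needed \cite{Borodin}. Here $\log N$ is polynomial in the input. To test whether a torus is a boundary, or a cup product a coboundary, append it to the matrix and compare ranks.
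\end{proof}

\subsection{Homology of semidirect products}

Let a finite group $A$ act on finite abelian $p$-groups $M_i$, indexed by the \emph{sites} $i\in\ZZ/n$. Put
\[ M=\bigoplus_i M_i,\qquad G=M\rtimes A,\qquad N=\bigotimes_i M_i/pM_i,\qquad C=N_A,\]
where $N_A$ denotes the coinvariants. Let $e_i$ be the endomorphism of $G$ that kills $M_i$ and fixes $A$ and the other summands. These are commuting idempotents. They split the homology as
\[ H_*(G)=\bigoplus_{I\subseteq\ZZ/n}H^I_*,\]
where $e_i$ acts on $H_*^I$ by $0$ if $i\in I$ and by $1$ otherwise. We write $H^\full_*$ for the summand with $I=\ZZ/n$.

\begin{lemma}\label{split}
We have $H^\emptyset_*=H_*(A)$, and $H^\full_j=0$ for $j<n$. There is an isomorphism $C\cong H^\full_n$ that sends $m_0\otimes\dots\otimes m_{n-1}$ to $\langle m_0,\dots,m_{n-1}\rangle$.
\end{lemma}

\begin{proof}
The product of all the $e_i$ is the retraction onto $A$, which gives the first claim. The $e_i$ act on the Lyndon--Hochschild--Serre spectral sequence of $M\to G\to A$ and split it. By the K\"unneth formula, the summand that converges to $H^I_*$ has
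\[ E^2=H_*\Big(A;\bigotimes_{i\in I}\widetilde H_*(M_i)\Big).\]
For $I=\ZZ/n$ the coefficients vanish in degrees below $n$. In degree $n$ they are $\bigotimes_i H_1(M_i)=N$. So $H^\full_j=0$ for $j<n$, and the edge map $N_A\to H^\full_n$ is an isomorphism. The edge map is induced by $M\to G$, and the cross product of the classes $m_i\in H_1(M_i)$ is their torus.
\end{proof}

\begin{lemma}\label{rotate}
Suppose that $n$ is a power of $2$ and that $G$ has an automorphism that preserves $A$ and maps each $M_i$ onto $M_{i+1}$. Then
\[ \Pi_G(t)\equiv \Pi_A(t)+(\dim C)\,t^n \pmod{2,\ t^{n+1}}.\]
\end{lemma}

\begin{proof}
The automorphism conjugates $e_i$ to $e_{i+1}$, so $H^I_*\cong H^{I+1}_*$. Every orbit of $\ZZ/n$ on its subsets has even size, except for the orbits of $\emptyset$ and $\ZZ/n$. Now apply Lemma \ref{split}.
\end{proof}

\subsection{Machines on a ring}

Let $\Sigma=\{\square,\blacksquare\}$. We call $\square$ the \emph{blank}, and write $\bar u$ for the symbol other than $u$.

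\begin{definition}
A \emph{machine} $\cM$ consists of an integer $n\ge4$ in unary, a finite set $S$ of states, a set of instructions, and a set of \emph{fatal pairs} in $S\times\Sigma$. A \emph{configuration} is a triple $(s,i,w)$ with $s\in S$, a head position $i\in\ZZ/n$, and a tape $w\in\Sigma^{\ZZ/n}$. There are two kinds of instruction.
\begin{itemize}
\item A \emph{step} $(s,s')$ takes $(s,i,w)$ to $(s',i+1,w)$.
\item A \emph{flip} $(s,u,s')$ applies to $(s,i,w)$ when $w_i=u$. It replaces $w_i$ by $\bar u$ and changes the state to $s'$.
\end{itemize}
The machine is \emph{deterministic} if at most one instruction applies to each configuration. The \emph{configuration graph} is the undirected graph that joins two configurations when an instruction takes one to the other. A component of this graph is \emph{live} if it contains no configuration $(s,i,w)$ for which $(s,w_i)$ is fatal.
\end{definition}

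\section{A trichotomy for subgroups of direct powers}\label{main}

We attach a $p$-group to each machine and compute the space $C$ for it. This gives part (iii) of Theorem A. The abelian cases are treated at the end of the section.

\subsection{The group of a machine}

\begin{lemma}\label{pair}
If the Sylow $p$-subgroups of $P$ are not abelian, then $P$ contains $p$-elements $a,b$ whose commutator $c=aba^{-1}b^{-1}$ has order $p$ and commutes with $a$ and $b$.
\end{lemma}

\begin{proof}
In a Sylow $p$-subgroup, take $b$ in the second centre but not in the centre, and take $a$ not commuting with $b$. Their commutator $c$ is central, so $a^jba^{-j}b^{-1}=c^j$. Replacing $a$ by a suitable power makes the order of $c$ equal to $p$.
\end{proof}

Fix such elements, and let $\alpha$ and $\beta$ be the orders of $a$ and $b$. Both are divisible by $p$.

Let $\cM$ be a machine. Its set $Q$ of \emph{signals} consists of the steps, together with three signals $\tau_1,\tau_2,\tau_3$ for each flip $\tau$. Its set $\Lambda$ of \emph{head letters} consists of a letter $[s,u]$ for each pair $(s,u)$ that is not fatal, together with five letters
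\[ [\tau_1],\quad[\tau_2],\quad[\tau_3],\quad[\tau,\square],\quad[\tau,\blacksquare]\]
for each flip $\tau$. Let
\[ V=(\ZZ/\beta)^{\Sigma}\oplus(\ZZ/p)^{\Lambda},\]
with generators the elements of $\Sigma\sqcup\Lambda$. We put $[s,u]=0$ when $(s,u)$ is fatal.

Each signal $q$ defines endomorphisms $L_q$ and $R_q$ of $V$, which vanish on $\Lambda$. For a step $\sigma=(s,s')$ and $v\in\Sigma$ we set
\[ L_\sigma(v)=[s,v],\qquad R_\sigma(v)=[s',v].\]
For a flip $\tau=(s,u,s')$ we set $R_{\tau_j}(v)=[\tau,v]$ for all $j$ and all $v\in\Sigma$, and
\begin{equation}\label{table}
\begin{aligned}
L_{\tau_1}(u)&=[s,u], & L_{\tau_2}(u)&=[\tau_2], & L_{\tau_3}(u)&=[\tau_3],\\
L_{\tau_1}(\bar u)&=[\tau_1], & L_{\tau_2}(\bar u)&=[\tau_2], & L_{\tau_3}(\bar u)&=[s',\bar u].
\end{aligned}
\end{equation}
These endomorphisms are killed by $p$, and the product of any two of them is zero.

\begin{definition}
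Let $M_i$ be a copy of $V$ for each site $i$. Let $A$ be the free $\ZZ/\alpha$-module on generators $g_{q,i}$, for $q\in Q$ and $i\in\ZZ/n$. Let $g_{q,i}$ act by $1+L_q$ on $M_i$, by $1-R_q$ on $M_{i+1}$, and trivially at the other sites. These operators commute and have order dividing $p$. The \emph{group of the machine} is $G(\cM)=M\rtimes A$.
\end{definition}

The head letters span a central subgroup with abelian quotient, so $G(\cM)$ is a $p$-group of class at most two. The shift $i\mapsto i+1$ defines an automorphism as in Lemma \ref{rotate}.

We spend three signals on each flip in order to obtain the following property. For each $\lambda\in\Lambda$ there are sets $\Sigma_\lambda\subseteq\Sigma$ and $Q^L_\lambda,Q^R_\lambda\subseteq Q$ such that, for $v\in\Sigma$,
\begin{equation}\label{rect}
L_q(v)=\lambda\iff (q,v)\in Q^L_\lambda\times\Sigma_\lambda,\qquad
R_q(v)=\lambda\iff (q,v)\in Q^R_\lambda\times\Sigma_\lambda.
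\end{equation}
Indeed, the letter $[\tau_2]$ is produced only by the map $L_{\tau_2}$, and every other head letter is produced from only one symbol.

\begin{lemma}\label{embed}
From $\cM$ one can compute in polynomial time an embedding of $G(\cM)$ in a direct power of $P$.
\end{lemma}

\begin{proof}
For $\lambda\in\Lambda$ and a site $i$, define $\psi=\psi_{\lambda,i}$ on generators as follows. In $M_i$, send $\lambda$ to $c$ and each $v\in\Sigma_\lambda$ to $b$. Send $g_{q,i}$ to $a$ if $q\in Q^L_\lambda$, and send $g_{q,i-1}$ to $a^{-1}$ if $q\in Q^R_\lambda$. Send every other generator to $1$.

This defines homomorphisms $M\to\langle b,c\rangle$ and $A\to\langle a\rangle$. We check the conjugation relations. Let $v\in\Sigma$ lie at site $i$, so that $g_{q,i}\,v\,g_{q,i}^{-1}=v+L_q(v)$. If $(q,v)\in Q^L_\lambda\times\Sigma_\lambda$, then $\psi$ sends this relation to $aba^{-1}=bc$, which is true. Otherwise $L_q(v)\ne\lambda$ by \eqref{rect}, and both sides are sent to $\psi(v)$. The relations for $g_{q,i-1}$ follow in the same way from $a^{-1}ba=bc^{-1}$. The remaining relations hold because $c$ commutes with $a$, and because $\psi$ is trivial on the other summands of $M$ and on the other generators of $A$. So $\psi$ is a homomorphism $G(\cM)\to P$.

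There are also homomorphisms to $\langle b\rangle$ that record the coefficient of a symbol at a site, and homomorphisms to $\langle a\rangle$ that record the exponent of a generator $g_{q,i}$. Their common kernel is the span of the head letters. On this span the $\psi_{\lambda,i}$ are the coordinate functions. So all these homomorphisms together embed $G(\cM)$ in $P^m$, with $m=n(|\Lambda|+2+|Q|)$.
\end{proof}

\subsection{The coinvariants}

The space $N$ has a basis of \emph{words}, that is, of elements of $(\Sigma\sqcup\Lambda)^{\ZZ/n}$. In a relation between words we display only the sites $i$ and $i+1$. The other letters are arbitrary and are the same on both sides.

\begin{lemma}\label{present}
The space $C$ is the quotient of $N$ by the relations
\begin{equation}\label{rel}
L_q(y)\;y'=y\;R_q(y'),\qquad q\in Q,\quad y,y'\in\Sigma\sqcup\Lambda,
\end{equation}
imposed at all sites. In particular $C=\bigoplus_{e=0}^n C_e$, where $C_e$ is spanned by the words with $e$ head letters.
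\end{lemma}

\begin{proof}
Let $X$ be $L_q$ acting at site $i$, and let $Y$ be $R_q$ acting at site $i+1$. They commute and $X^2=0$, so on $N$ we have
\[ g_{q,i}-1=(1+X)(1-Y)-1=(X-Y)(1+X).\]
Since $1+X$ is invertible, $g_{q,i}-1$ and $X-Y$ have the same image. The operator $X-Y$ raises the number of head letters by one.
\end{proof}

A configuration $(s,i,w)$ determines an element of $N$, obtained from $w$ by replacing $w_i$ with $[s,w_i]$. It is zero exactly when $(s,w_i)$ is fatal.

\begin{proposition}\label{live}
The configurations in one component of the configuration graph have the same class in $C_1$. This class is zero if the component is not live, and the classes of the live components form a basis of $C_1$.
\end{proposition}

\begin{proof}
The relations in $C_1$ are those obtained from words with no head letter. For a step $(s,s')$ they read
\[ [s,v]\;v'=v\;[s',v'].\]
They identify each configuration in state $s$ with its successor under the step.

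Now fix a flip $\tau=(s,u,s')$, a site $i$, a symbol $v$ at site $i+1$, and the symbols at the other sites. By \eqref{table} there are six relations:
\[
\begin{aligned}
{}[s,u]\;v&=u\;[\tau,v], & [\tau_2]\;v&=u\;[\tau,v], & [\tau_3]\;v&=u\;[\tau,v],\\
[\tau_1]\;v&=\bar u\;[\tau,v], & [\tau_2]\;v&=\bar u\;[\tau,v], & [s',\bar u]\;v&=\bar u\;[\tau,v].
\end{aligned}
\]
They say precisely that $[s,u]\,v$, $[s',\bar u]\,v$ and the five auxiliary words that appear are all equal. Every word with one head letter that is not a configuration is an auxiliary word for exactly one such set of six relations, and it appears in no other relation. Eliminating the auxiliary words leaves the relation $[s,u]\,v=[s',\bar u]\,v$.

So $C_1$ is the vector space on the configurations, modulo the relations that adjacent configurations are equal and that configurations with a fatal pair are zero.
\end{proof}

\subsection{The case of non-abelian Sylow subgroups}

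Fix a language $\cL\in\PSPACE$ and an input $x$. Lemma \ref{normal1} gives a deterministic machine, with $n$ a power of $2$, and three states $s_0,s_+,s_-$. No instruction applies in the states $s_\pm$. From $s_0$ and the blank tape, the machine reaches $s_+$ if $x\in\cL$ and $s_-$ otherwise. From $s_0$ and any other tape it never reaches $s_-$.

Add to this machine the step $\sigma_0=(s_0,s_0)$, and take as fatal pairs $(s_+,\square)$, $(s_+,\blacksquare)$ and $(s_0,\blacksquare)$. Call the result $\cM_x$. Put
\[ \lambda_0=[s_0,\square],\qquad z=\lambda_0\,\square\cdots\square,\]
with $\lambda_0$ at site $0$.

\begin{lemma}\label{idle}
The following hold in the space $C$ of $\cM_x$.
\begin{enumerate}
\item A word that contains $\lambda_0$ equals $z$ if all its other letters are blank, and is zero otherwise.
\item $z\neq0$ if and only if $x\notin\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
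Relation \eqref{rel} for $\sigma_0$ gives $\lambda_0\,y'=\square\,R_{\sigma_0}(y')$. The right hand side is $\square\,\lambda_0$ if $y'$ is blank, and is zero for every other letter $y'$. Sliding $\lambda_0$ around the ring proves the first claim.

If $x\in\cL$, the component of $z$ contains a configuration in state $s_+$, so $z=0$ by Proposition \ref{live}. Suppose that $x\notin\cL$. Let $\Omega$ be the set of configurations from which the original deterministic machine reaches $s_-$. By determinism, an edge coming from an original instruction has both ends in $\Omega$ or neither. A configuration in state $s_0$ lies in $\Omega$ exactly when its tape is blank, so the same is true of the edges coming from $\sigma_0$. Thus $\Omega$ is a union of components. It contains $z$ and contains no configuration with a fatal pair. Hence $z\ne0$ by Proposition \ref{live}.
\end{proof}

\begin{theorem}\label{nonabelian}
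Suppose that the Sylow $p$-subgroups of $P$ are not abelian. Then deciding whether $\dim H^k(G)$ is odd, for $p$-groups $G\le P^m$ of class two, is $\PSPACE$-complete.
\end{theorem}

\begin{proof}
The problem is in $\PSPACE$ by Lemma \ref{upper}. Let $\cM_x'$ be obtained from $\cM_x$ by making $(s_0,\square)$ fatal as well. The two machines have the same signals. The modules of $\cM_x'$ are the quotients $M_i/\langle\lambda_0\rangle$. So its space of coinvariants $C'$ is the quotient of $C$ by the words that contain $\lambda_0$. By Lemma \ref{idle},
\[ \dim C-\dim C'=\begin{cases}0&\text{if }x\in\cL,\\ 1&\text{if }x\notin\cL.\end{cases}\]
Since $n$ is a power of $2$, we have
\[ \Pi_A(t)=(1-t)^{-n|Q|}\equiv(1-t^n)^{-|Q|}\equiv 1+|Q|\,t^n\pmod{2,\ t^{n+1}}.\]
Put $G_x=G(\cM_x)\times G(\cM'_x)$. Lemma \ref{rotate} and the K\"unneth formula give
\[ \Pi_{G_x}(t)\equiv\big(1+(|Q|+\dim C)\,t^n\big)\big(1+(|Q|+\dim C')\,t^n\big)\equiv 1+(\dim C-\dim C')\,t^n\]
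modulo $2$ and $t^{n+1}$. So $\dim H^n(G_x)$ is odd if and only if $x\notin\cL$. By Lemma \ref{embed}, generators of $G_x$ in a power of $P$ are computable from $x$ in polynomial time. The theorem follows because $\PSPACE$ is closed under complement.
\end{proof}

\begin{remark}
For such $P$, the dimension of $H^k(G)$ is not a sum of exponentially many integers that are computable in polynomial time, unless $\PSPACE=\oplus\mathsf P$. We shall see that for abelian Sylow subgroups it is a quotient of two such sums.
\end{remark}

\subsection{The case of abelian Sylow subgroups}

Let $D$ be a finite abelian $p$-group, and let $h$ be an automorphism of $D$ of order prime to $p$. Write $F_h(t)$ for the series whose coefficient of $t^k$ is the Brauer character of $h$ on $H^k(D)$.

\begin{lemma}\label{brauer}
Let $\zeta_1,\dots,\zeta_d$ be the Brauer lifts of the eigenvalues of $h$ on $H^1(D)$. Then
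\[ F_h(t)=\prod_{j=1}^d\frac{1+\zeta_jt}{1-\zeta_jt^2}.\]
\end{lemma}

\begin{proof}
The group $D$ is a product of $h$-invariant homocyclic groups \cite[Theorem 5.2.2]{Gorenstein}, so we may assume that it is homocyclic. If its exponent is not $2$, then $H^*(D)$ is the tensor product of the exterior algebra on $H^1(D)$ and the symmetric algebra on $H^2(D;\ZZ)/p$. The latter space is equivariantly isomorphic to $H^1(D)$, and the formula follows. If the exponent is $2$, then $H^*(D)$ is the symmetric algebra on $H^1(D)$, and
\[ F_h=\prod_j\frac1{1-\zeta_jt}=\prod_j\frac{1+\zeta_jt}{1-\zeta_j^2t^2}.\]
Squaring permutes the $\zeta_j$, because $H^1(D)$ is a representation over $\FF_2$.
\end{proof}

\begin{theorem}\label{abelian}
Suppose that the Sylow $p$-subgroups of $P$ are abelian. If $P$ has a normal $p$-complement, then $\Coh(P,p)$ is solvable in polynomial time. Otherwise it is equivalent to $\sharpP$ under polynomial time Turing reductions.
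\end{theorem}

\begin{proof}
Suppose that $O$ is a normal $p$-complement. The image $\bar G$ of $G$ in $(P/O)^m$ is an abelian $p$-group, and the kernel has order prime to $p$. So $\Pi_G(t)=(1-t)^{-d}$, where $p^d=|\bar G:\bar G^p|$. This is computable in polynomial time.

We next show that a $\sharpP$ oracle always suffices. Compute a Sylow $p$-subgroup $D$ of $G$ \cite{Kantor}, and let $K$ be its normalizer. Since $D$ is abelian, Swan's theorem \cite{Swan} gives $H^*(G)=H^*(D)^K$. The group $K$ acts on $D$ through a group of order prime to $p$, so
\[ |K|\,\Pi_G(t)=\sum_{h\in K}F_h(t).\]
Given $h\in P^m$, one can test in polynomial time whether $h\in K$, and find its matrix on $D/D^p$. The eigenvalues are roots of unity whose order divides the fixed number $|P|$. By Lemma \ref{brauer}, the coefficient of $t^k$ in $F_h$ is computable in polynomial time, as an element of a fixed ring of cyclotomic integers. Each coordinate of the sum over $h$ is therefore a difference of two $\sharpP$ functions. Also $|K|$ is a $\sharpP$ function.

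Finally, suppose that $P$ has no normal $p$-complement, and let $D$ now be a Sylow $p$-subgroup of $P$. By Burnside's normal complement theorem, $D$ is not central in its normalizer. So there are a prime $\ell\ne p$ and an $\ell$-element $h\in P$ that induces on $D$ an automorphism of order $\ell$. This automorphism is nontrivial on $H^1(D)$, because $\ell\neq p$.

Let $\Gamma$ be a graph with vertex set $U$ and edge set $E$, and orient each edge $e$ from $e^-$ to $e^+$. Index the coordinates of $P^m$ by the pairs $(e,j)$ with $e\in E$ and $1\le j<\ell$. Let $G_\Gamma$ be generated by $D^m$ and the elements
\[ h_y=\big(h^{\,j(y(e^+)-y(e^-))}\big)_{e,j},\qquad y\in\ZZ^U.\]
The $h_y$ form an $\ell$-group, and the action of $h_y$ on $D^m$ depends only on $y$ modulo $\ell$. Put $f=F_1^{\ell-1}$ and $\bar f=\prod_{j=1}^{\ell-1}F_{h^j}$. Both series have rational coefficients. Let $\nu_r$ be the number of maps $U\to\ZZ/\ell$ for which exactly $r$ edges have ends of different colours. Averaging Brauer characters gives
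\begin{equation}\label{potts}
\ell^{|U|}\,f^{-|E|}\,\Pi_{G_\Gamma}=\sum_{r=0}^{|E|}\nu_r\,(\bar f/f)^r.
\end{equation}
The series $\bar f/f-1$ has no constant term, and its coefficient of $t$ is
\[ \ell\,\big(\dim H^1(D)^h-\dim H^1(D)\big)\ne0.\]
The right hand side of \eqref{potts} is a polynomial of degree at most $|E|$ in this series. Its coefficients are therefore found from $\dim H^k(G_\Gamma)$, for $k\le|E|$, by solving a triangular system. This determines all the $\nu_r$, that is, the partition function of the $\ell$-state Potts model on $\Gamma$. Computing that function is $\sharpP$-hard for every $\ell\ge2$ \cite{JVW}.
\end{proof}

Lemma \ref{upper} and Theorems \ref{nonabelian} and \ref{abelian} together prove Theorem A.

\section{Vanishing problems}\label{vanishing}

We prove the three parts of Theorem B. Membership in $\PSPACE$ is Lemma \ref{upper}, so only hardness remains. As before, $\cL$ is a language in $\PSPACE$ and $x$ is an input.

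\begin{proposition}
Problems (a) and (b) of Theorem B are $\PSPACE$-hard.
\end{proposition}

\begin{proof}
In $G(\cM_x)$, consider $\lambda_0\in M_0$ and the elements $\square\in M_i$ for $i\ne0$. They commute. By Lemma \ref{split} their torus corresponds to $z$. By Lemma \ref{idle} it vanishes if and only if $x\in\cL$. This proves (a).

For (b), let $A^+=A\times\langle g\rangle$, where $g$ has order $\alpha$. Let $g$ act trivially away from site $0$, and by $1+L$ on $M_0$, where $L$ sends $\square$ to $\lambda_0$ and all other letters to zero. The letter $\lambda_0$ is still produced only from the symbol $\square$. So the proof of Lemma \ref{embed} embeds $G^+=M\rtimes A^+$ in a power of $P$.

Let $\gamma\colon G^+\to\FF_p$ be the exponent of $g$. Let $\mu_i\colon G^+\to\FF_p$ be the coefficient of $\square$ at site $i$. Every $e_i$ kills the product
\[ \xi=\gamma\,\mu_0\cdots\mu_{n-1}\in H^{n+1}(G^+),\]
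so $\xi$ lies in the full summand of the cohomology. In the full summand of the cohomology spectral sequence, the rows below $n$ vanish. Hence $E_2^{1,n}=H^1(A^+;N^*)$ survives and is a subspace of $H^{n+1}(G^+)$. By multiplicativity, $\xi$ lies in this subspace. Up to sign it is the class of the cocycle $k\mapsto\gamma(k)\mu$, where $\mu\in N^*$ is the coefficient of the blank word.

This cocycle is a coboundary if and only if there is an $A$-invariant $\phi\in N^*$ with $g\phi-\phi=\mu$. Equivalently, there is a functional $\phi$ on $C$ with $\phi\circ L=-\mu$, where $L$ acts at site $0$. Now $L$ sends the blank word to $z$. By Lemma \ref{idle}, it sends every other word to an element that is zero in $C$. So the condition is just $\phi(z)=-1$. Therefore $\xi=0$ if and only if $z\neq0$, that is, if and only if $x\notin\cL$.
\end{proof}

\begin{proposition}
Problem (c) of Theorem B is $\PSPACE$-hard.
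\end{proposition}

\begin{proof}
Let $\cM$ be the deterministic machine of Lemma \ref{normal2}, all of whose runs are finite if and only if $x\in\cL$. Declare fatal the pairs to which no instruction applies. The live components then consist of the configurations with infinite runs. By Proposition \ref{live}, $C_1=0$ if and only if $x\in\cL$.

Choose a prime $p$ with $n+1<p\le 2n+2$. Form $G=G(\cM)$ using the elementary matrices $a=1+E_{12}$ and $b=1+E_{23}$ in $\mathrm{GL}_3(\FF_p)$. Then $\alpha=\beta=p$, so $A$ and the $M_i$ are vector spaces over $\FF_p$. Let $T=(\FF_p^\times)^{\ZZ/n}$, with coordinates $\kappa_i$, and put $\theta=\prod_i\kappa_i^{-1}$. Let $T$ act on $A$ by $\theta$, on the symbols in $M_i$ by $\kappa_i$, and on the head letters in $M_i$ by $\kappa_i\theta$. This is an action by automorphisms of $G$, and it commutes with the $e_i$.

Each coordinate of the embedding in Lemma \ref{embed} is attached to a site $i$. It extends to $G\rtimes T$ if we send $\kappa\in T$ to $\operatorname{diag}(\kappa_i\theta,\kappa_i,1)$. The extended map is injective. So $G\rtimes T$ is a solvable permutation group on $mp^3$ points, computable in polynomial time. Since $|T|$ is prime to $p$, we have $H_n(G\rtimes T)=H_n(G)^T$. It suffices to show that this space is $C_1$.

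By the spectral sequence, every weight of $T$ in $H_n^I$ occurs in the degree $n$ part of $H_*(A)\otimes\bigotimes_{i\in I}\widetilde H_*(M_i)$. The homology of a vector space over $\FF_p$ is the tensor product of an exterior algebra and a divided power algebra on that space, in degrees $1$ and $2$. So such a weight is the weight of a monomial with at least one and at most $n$ factors. Suppose that $m_i$ of these factors come from $M_i$, and that $e$ of them are head letters or come from $A$. The weight is $\prod_i\kappa_i^{m_i-e}$. Since $n<p-1$, it is trivial only if $m_i=e$ for all $i$.

If $I$ omits a site, this forces $e=0$ and all $m_i=0$, which is impossible. Hence $H_n(G)^T=(H_n^\full)^T=C^T$. Finally, $T$ acts on $C_e$ by $\theta^{e-1}$, and this character is trivial only for $e=1$.
\end{proof}

\appendix
\section{Two normal forms for polynomial space}\label{app}

We adapt standard simulations to machines on a ring. The number of states may be polynomial in the input, so a state can hold a bounded number of counters of polynomial size. A move to the left is simulated by $n-1$ steps. Reading a cell without changing it is simulated by two flips. Throughout, $\cL$ is a fixed language in $\PSPACE$.

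\begin{lemma}\label{normal1}
From $x$ one can compute in polynomial time a deterministic machine, with $n$ a power of $2$, and states $s_0,s_+,s_-$ with the following properties. No instruction applies in the states $s_\pm$. Started in $s_0$ on the blank tape, the machine reaches $s_+$ if $x\in\cL$ and $s_-$ otherwise. Started in $s_0$ on any other tape, it never reaches $s_-$.
\end{lemma}

\begin{proof}
Take a Turing machine with a binary tape that decides $\cL$ in polynomial space. Choose a power of two $n\ge4$ that exceeds the space used on $x$. Our machine first goes once around the ring, counting in its state. If it meets a cell that is not blank, it halts in a state other than $s_\pm$. Otherwise it writes the initial tape for $x$, simulates the Turing machine, and halts in $s_+$ or $s_-$ according to the answer.
\end{proof}

\begin{lemma}\label{normal2}
From $x$ one can compute in polynomial time a deterministic machine with the following property. The runs from all configurations are finite if and only if $x\in\cL$.
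\end{lemma}

\begin{proof}
Encode the configurations of a Turing machine for $\cL$ by bit strings $w$ of polynomial length. Let $w_x$ be the initial configuration. Let $w'$ be the successor of $w$, with $w'=w$ if $w$ is halting or malformed. Choose $r$ of polynomial size so that the computation on $x$ halts within $2^r-2$ moves. For $0\le j<2^r$ define
\[
\Phi(w,j)=\begin{cases}
(w_x,1)&\text{if }j=0,\\
(w',j+1)&\text{if }0<j<2^r-1,\\
(w,0)&\text{if }j=2^r-1\text{ and $w$ is not accepting},
\end{cases}
\]
and leave $\Phi$ undefined in the remaining case. Every orbit of $\Phi$ either stops or passes through $(w_x,1)$. The orbit of $(w_x,1)$ stops if and only if $x\in\cL$. So all orbits stop if and only if $x\in\cL$.

The map $\Phi$, with a bit that says whether it is defined, is computed by a Boolean circuit of polynomial size. Hence it is computed in place by a straight-line program on $n$ one-bit registers, which writes each scratch register before reading it. Let the machine repeat this program, with the cells as registers, and halt when $\Phi$ is undefined. Its state records the position in the program, the index of the register under the head, and the bits just read.

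From any configuration, the machine either halts or reaches the beginning of the program, with some contents $(w,j)$. From then on it follows the orbit of $(w,j)$ under $\Phi$. Every pair $(w,j)$ arises in this way.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Adamaszek and J. Stacho, Complexity of simplicial homology and independence complexes of chordal graphs, \emph{Comput. Geom.} 57 (2016).

\bibitem{Anick} D. Anick, The computation of rational homotopy groups is $\sharpP$-hard, in \emph{Computers in Geometry and Topology}, Dekker, 1989.

\bibitem{BBCG} A. Bahri, M. Bendersky, F. Cohen and S. Gitler, The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces, \emph{Adv. Math.} 225 (2010).

\bibitem{Borodin} A. Borodin, On relating time and space to size and depth, \emph{SIAM J. Comput.} 6 (1977).

\bibitem{Carlson} J. Carlson, Calculating group cohomology: tests for completion, \emph{J. Symbolic Comput.} 31 (2001).

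\bibitem{CK} M. Crichigno and T. Kohler, Clique homology is $\mathsf{QMA}_1$-hard, \emph{Nature Commun.} 15 (2024).

\bibitem{Ellis} G. Ellis, Computing group resolutions, \emph{J. Symbolic Comput.} 38 (2004).

\bibitem{FJ} J. Faben and M. Jerrum, The complexity of parity graph homomorphism: an initial investigation, \emph{Theory Comput.} 11 (2015).

\bibitem{Gorenstein} D. Gorenstein, \emph{Finite Groups}, 2nd ed., Chelsea, 1980.

\bibitem{GK} D. Green and S. King, The computation of the cohomology rings of all groups of order 128, \emph{J. Algebra} 325 (2011).

\bibitem{Holt} D. Holt, The mechanical computation of first and second cohomology groups, \emph{J. Symbolic Comput.} 1 (1985).

\bibitem{JVW} F. Jaeger, D. Vertigan and D. Welsh, On the computational complexity of the Jones and Tutte polynomials, \emph{Math. Proc. Cambridge Philos. Soc.} 108 (1990).

\bibitem{Kantor} W. Kantor, Sylow's theorem in polynomial time, \emph{J. Comput. System Sci.} 30 (1985).

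\bibitem{LP} H. Lewis and C. Papadimitriou, Symmetric space-bounded computation, \emph{Theoret. Comput. Sci.} 19 (1982).

\bibitem{QSAT} \emph{Lie algebra cohomology and the quantum satisfiability problem}, preprint, arXiv:2612.20269 (2026).

\bibitem{MM} E. Mayr and A. Meyer, The complexity of the word problems for commutative semigroups and polynomial ideals, \emph{Adv. Math.} 46 (1982).

\bibitem{Mulmuley} K. Mulmuley, A fast parallel algorithm to compute the rank of a matrix over an arbitrary field, \emph{Combinatorica} 7 (1987).

\bibitem{Rudolph} D. Rudolph, Towards a universal gateset for $\mathsf{QMA}_1$, preprint, arXiv:2411.02681 (2024).

\bibitem{Seress} \'A. Seress, \emph{Permutation Group Algorithms}, Cambridge University Press, 2003.

\bibitem{Swan} R. Swan, The $p$-period of a finite group, \emph{Illinois J. Math.} 4 (1960).

\end{thebibliography}

\end{document}
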